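# COMPLETE HYPERBOLICITY OF PSEUDOCONVEX DOMAINS IN ALMOST-COMPLEX MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The purpose of this paper is to decide whether a weakly pseudoconvex boundary in an almost-complex manifold $(X,J)$ must lie at infinite Kobayashi distance. All structures and boundaries are of class $C^\infty$. A domain $\Omega=\{\rho<0\}$ is *pseudoconvex* if $-d(d\rho\circ J)(v,Jv)\ge0$ for $v\in T\partial\Omega\cap JT\partial\Omega$. The (D'Angelo) *type* of $p\in\partial\Omega$ is the supremum of $\operatorname{ord}(\rho\circ u)/\operatorname{ord}(u-p)$ over all non-constant germs of $J$-discs with $u(0)=p$, singular ones included.

On surfaces the answer is positive, whatever the type.

**Theorem 1.** *Let $\Omega$ be a domain in an almost-complex manifold of real dimension $4$, smooth and pseudoconvex near $p\in\partial\Omega$. Then $p$ has a basis of neighborhoods $V$ such that every component of $V\cap\Omega$ is complete hyperbolic.*

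In high dimension it is negative even for finite type.

**Theorem 2.** *For some $m$ there are an open set $X\subset\mathbb R^{2m}$, a real-analytic almost-complex structure $J$ on $X$ admitting a strictly plurisubharmonic function, and a smoothly bounded pseudoconvex domain $\Omega\Subset X$, such that:*

1) *the types of the points of $\partial\Omega$ are uniformly bounded;*
2) *$(\Omega,J)$ is hyperbolic but not complete.*

Debalme and Ivashkovich [DI] constructed complete hyperbolic neighborhoods in almost-complex surfaces. Strictly pseudoconvex boundaries were then treated by Ivashkovich and Rosay [IR] and by Gaussier and Sukhov [GS]. Bertrand [Be] studied points of finite type in surfaces, with sharp estimates for type at most four or non-tangential approach.

For integrable $J$ the question is Problem 7.5.1 of [BFGK]. Edigarian [Ed-1] recently proved that bounded pseudoconvex domains of finite type in $\mathbb C^N$ are complete, and gave a smooth incomplete example. Theorem 2 shows that his completeness theorem needs integrability. His balanced example in $\mathbb C^2$ [Ed-2] shows that Theorem 1 needs some regularity of the boundary.

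We mention two consequences. A *$J$-complex line* is a non-constant $J$-holomorphic map of $\mathbb C$ with bounded derivative.

**Corollary 1.** *Let $\Omega$ be a relatively compact, smoothly bounded pseudoconvex domain in an almost-complex surface. If $\overline\Omega$ contains no $J$-complex line, then $\Omega$ is complete hyperbolic. For fixed $p_0$ and for $p$ near $\partial\Omega$,*
$$k_\Omega(p_0,p)\ge c\log\log\frac1{\operatorname{dist}(p,\partial\Omega)}-C .$$

**Corollary 2.** *D'Angelo's theorem [DA] that finite type is an open condition fails in almost-complex manifolds, even for real-analytic structures and real-analytic pseudoconvex hypersurfaces.*

The proof of Theorem 1 starts from the idea of [DI]. One component of a disc solves a scalar Beltrami equation in which the other is only a parameter, and one estimates solutions uniformly over a family of equations stable under conformal changes. In [DI] this gives $|du|\le C|u|\log(1/|u|)$ for discs omitting a curve $\{u=0\}$. Our discs need not omit any such curve. We prove an estimate of the same shape with $|u|$ replaced by the radius $r$ of a Bishop disc [Bi] centered at the given point. It rests on the fact that $-\log r$ is almost plurisubharmonic.

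For domains $\operatorname{Re}w+\varphi(z)<0$ in $\mathbb C^2$, this fact reduces to the plurisubharmonicity of circular means used by Kiselman [Ki]. The way we exploit it is modelled on Ahlfors' proof of Landau's theorem [Ah]. Theorem 2 combines foliations without separatrices on singular surfaces, known from Camacho [Ca], with chains of discs and series of logarithmic potentials in the tradition of [Ro], [JP] and [FL].

In §1 we collect estimates for scalar equations. In §2 we state the Schwarz-type lemma and derive Theorem 1 from it. The lemma is proved in §3, Theorem 2 in §4, and the corollaries in §5.

### Table of Contents

0. Introduction.
1. Discs and graphs near a pseudoconvex boundary.
2. Local complete hyperbolicity of pseudoconvex domains in surfaces.
3. Proof of the Schwarz-type lemma.
4. An incomplete domain of finite type.
5. Corollaries.

References

## 1. Discs and graphs near a pseudoconvex boundary

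In §§1–3 we are in the setting of Theorem 1. Write $\mathbb D_s=\{|\zeta|<s\}$ and $\mathbb D=\mathbb D_1$.

Near the given boundary point there is a foliation by $J$-complex curves transversal to $\partial\Omega$, see [Sk]. Choose coordinates $(z,w)$ centered there in which the leaves are $z=\text{const}$, $J(0)$ is standard, and $\Omega=\{\operatorname{Re}w<0\}$. Put
$$\delta=-\operatorname{Re}w,\qquad U=\Omega\cap\{|z|<\varepsilon,\ |w|<\varepsilon\}.$$
Constants $c,C>0$ do not depend on $\varepsilon$, which will be decreased finitely many times. By Gromov's Schwarz lemma ([DI], Lemma 2.1) and elliptic regularity, each derivative of a $J$-disc $\mathbb D\to U$ is $O(\varepsilon)$ on compact sets.

A $J$-disc $f=(z,w)$ satisfies
$$dz\circ i=A(f)\,dz,\qquad dw\circ i=B(f)\,dw+\Gamma(f)\,dz,\tag{1.1}$$
where $A,B,\Gamma$ are real $2\times2$ matrices, $A(0)=B(0)=i$ and $\Gamma(0)=0$. The first equation has the form
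$$z_{\bar\zeta}=a(f)\,\overline{z_\zeta},\qquad a(0)=0.\tag{1.2}$$

For $S=\delta\circ f$, the function $-\Delta S$ is the Levi form of $\operatorname{Re}w$ on $df(1)$. Split this vector into its complex tangential and normal parts. If $f$ lies in $\overline\Omega$, pseudoconvexity gives
$$\Delta S\le C|df|\,\bigl(|df|\,S+|\nabla S|\bigr).\tag{1.3}$$

**Lemma 1.1.** *Let $f:\mathbb D\to\Omega$ be a $J$-disc in a fixed small neighborhood of $0$, and let $\mu=\min_{|\zeta|\le0.9}S$. Let $0<s\le1/2$, and let $\sigma$ be a probability measure on $\overline{\mathbb D}_{0.9}$ giving mass at most $t/s$ to every disc of radius $t$. Then*
$$\int S\,d\sigma\le C\mu\log\frac1s,\qquad S(0)\le C\sqrt\mu .$$

**Proof.** On $\mathbb D_{0.99}$ we have $\Delta S\le C(S+|\nabla S|)$. The weak Harnack inequality for positive supersolutions ([GT], Theorem 8.18) gives $\|S\|_{L^2(\mathbb D_{0.97})}\le C\mu$.

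Multiply the differential inequality by $\chi^2S^{-1/2}$, with $\chi$ a cut-off function, and integrate by parts. This gives $\int S^{-3/2}|\nabla S|^2\le C\mu^{1/2}$ on $\mathbb D_{0.95}$. By Hölder's inequality, $\|\nabla S\|_{L^{8/7}}\le C\mu$ there. So the Green potential of $C(S+|\nabla S|)$ in $\mathbb D_{0.95}$ is at most $C\mu$. Adding it to $S$, we get a superharmonic $\tilde S\ge S$ with $\tilde S(\zeta_0)\le C\mu$ for some $|\zeta_0|\le0.9$.

The Green function $G$ of $\mathbb D_{0.95}$ satisfies $\int G(\cdot,b)\,d\sigma\le C\log(1/s)\,G(\zeta_0,b)$. For $|b|\le0.92$ this follows from the hypothesis on $\sigma$, and otherwise from Harnack's inequality. The Riesz decomposition of $\tilde S$ now gives the first estimate. For the second, average over the circle $|\zeta|=\sqrt\mu$ and use $|\nabla S|\le C$. ∎

For $p=(z_p,w_p)$ put $\iota_p\xi=\xi+a(p)\bar\xi$, so that $\iota_p\circ i=A(p)\iota_p$. We shall use the nearly round ellipses
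$$E(p,\varrho)=\{z_p+\varrho\,\iota_p\xi:\ |\xi|\le1\}$$
with their coordinate $\xi$. By a *graph* we mean a $J$-complex curve $w=g(z)$. Its *depth* is $-\operatorname{Re}g$.

Put $A_p=\iota_p^{-1}A\iota_p$. In the coordinate $\xi$, the equation of a graph is $dg(A_p1)=B\,dg(1)+\varrho\,\Gamma\iota_p1$. We write it as
$$g_{\bar\xi}=Q_p(z,g)\,dg+\varrho\, b_p(z,g).\tag{1.4}$$
Here $Q_p$ is real-linear in $dg$ and vanishes wherever $A_p=B=i$. All coefficients are smooth.

Let $g$ be a graph with bounded derivative $g'$ in $z$, and let $f=(z,w)$ be a $J$-disc. By (1.1), the function $\omega=w-g(z)$ satisfies
$$d\omega\circ i=B(f)\,d\omega+\bigl[\,Bg'+\Gamma-g'A\,\bigr]_{(z,g(z))}^{(z,w)}\,dz.\tag{1.5}$$
The bracket is the difference of the values at the two indicated points. It is thus linear in $\omega$, with bounded coefficients.

Consider operators $Du=u_{\bar\xi}-Q\,du-Ru$ on $\overline{\mathbb D}$, with real-linear coefficients $Q,R$. The *size* of $D$ is the $C^{10}$-norm of these coefficients. For a function $h$ on $\partial\mathbb D$, let $|h|_{-k}$ be its norm as a functional on $C^{k,1/2}(\partial\mathbb D)$. Note that $|h|_{-k}\le C\|h\|_{L^1}$.

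**Lemma 1.2.** *Let $D$ have sufficiently small size $\eta$, and let $k=1$ or $2$.*

a) *The map $u\mapsto(Du,\operatorname{Re}u|_{\partial\mathbb D},\operatorname{Im}u(0))$ is an isomorphism $C^{k,1/2}\to C^{k-1,1/2}\times C^{k,1/2}\times\mathbb R$ with uniformly bounded inverse.*

b) *Let $u\in C^{1,1/2}(\overline{\mathbb D})$ and $Du=0$. Let $u^0$ be the holomorphic function with the same real part on $\partial\mathbb D$ and the same imaginary part at $0$. With $K=|\operatorname{Re}u|_{-k}+|\operatorname{Im}u(0)|$, we have*
$$|u|_{-k}\le CK,\qquad |u-u^0|_{-k}+\|u-u^0\|_{C^1(\mathbb D_{1/2})}\le C\eta K.$$

**Proof.** Part a) is classical for $\bar\partial$ and persists under small perturbations.

For b), let $[u]$ be the sum of $|u|_{-k}$ and the norm of $u$ as a functional on $C^{k-1,1/2}(\overline{\mathbb D})$. Put $v=u-u^0-i\lambda$, where $\lambda\in\mathbb R$ makes the boundary mean of $v$ zero. Then $v_{\bar\xi}=Q\,du+Ru$. Integration by parts gives
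$$\Bigl|\frac12\int_{\partial\mathbb D}v\varphi\,\xi\,d\theta-\int_{\mathbb D}v\varphi_{\bar\xi}\Bigr|=\Bigl|\int_{\mathbb D}v_{\bar\xi}\,\varphi\Bigr|\le C\eta[u]\,\|\varphi\|_{C^{k,1/2}}.$$

Take $\varphi$ holomorphic. Since $v$ is imaginary on $\partial\mathbb D$ and harmonic conjugation is bounded on $C^{k,1/2}$, we obtain $|v|_{-k}\le C\eta[u]$. Next take for $\varphi$ the Cauchy–Green transform of a function in $C^{k-1,1/2}$. We obtain $[v]\le C\eta[u]$. The same two tests show that $[u^0]\le CK$.

Interior elliptic estimates, first for $D$ and then for $\bar\partial$, give $\|u\|_{C^3(\mathbb D_{3/4})}\le C[u]$ and $\|v\|_{C^1(\mathbb D_{1/2})}\le C\eta[u]$. In particular $|\lambda|=|\operatorname{Im}v(0)|\le C\eta[u]$. Hence $[u]\le CK+C\eta[u]$, and b) follows. ∎

**Corollary 1.3.** *Let $p\in U$ and $\varrho\le\varepsilon$. Let $g_1,g_2$ be graphs over $E(p,\varrho)$ with non-negative depths and with $C^{12}$-norms $O(\varepsilon)$ in $\xi$. Fix $|\xi_0|\le1/2$. Let $M_j$ be the boundary mean of the depth of $g_j$ for the harmonic measure of $\xi_0$, and let $x=(g_1-g_2)(\xi_0)$. Then:*

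a) *$M_2\le3M_1+3|x|$;*

b) *if $|\operatorname{Im}x|\le\operatorname{Re}x$, then $\operatorname{Re}x\le3M_2$.*

**Proof.** The difference $g_1-g_2$ is annihilated by an operator of size $O(\varepsilon)$. This remains true after an automorphism of $\mathbb D$ taking $0$ to $\xi_0$. Lemma 1.2 b) gives
$$|\operatorname{Re}x-(M_2-M_1)|\le\tfrac12(M_1+M_2+|\operatorname{Im}x|),$$
which implies both statements. ∎

Unless stated otherwise we take $\xi_0=0$. The next lemma is proved by the two-step argument of [DI], §3.

**Lemma 1.4.** *Let $D\omega=0$ on $\mathbb D$, where the coefficients of $D$ are sufficiently small in $C^0$ and bounded in $C^1$. If $|\omega(0)|\le1$ and $\omega$ omits the set $\{|\omega|>1,\ |\arg\omega|\le\pi/4\}$, then $|d\omega(0)|\le C$.*

**Proof.** Write the equation as $\omega_{\bar\xi}=\mu\omega_\xi+b\omega$, with small measurable $\mu,b$. Using the Cauchy–Green and Calderón–Zygmund operators on $L^4$, put $\chi=T_{CG}(\mathrm{Id}-\mu T_{CZ})^{-1}b$. Then $|\chi|\le1/2$. The function $u=e^{-\chi}\omega$ solves $u_{\bar\xi}=\mu u_\xi$, omits $[2,\infty)$, and has $|u(0)|\le e^{1/2}$.

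Compose $u$ with a conformal map of $\mathbb C\setminus[2,\infty)$ onto $\mathbb D$. The result is a bounded solution of the same Beltrami equation, hence uniformly Hölder continuous on $\mathbb D_{1/2}$. Therefore $\omega$ is bounded on a disc of fixed radius. Now apply the Schauder estimate to $D\omega=0$. ∎

## 2. Local complete hyperbolicity of pseudoconvex domains in surfaces

For $p$ and $\varrho$ near zero, we look for a solution $g$ of (1.4) and a real constant $\kappa$ such that
$$g(0)=w_p,\qquad \operatorname{Re}g=-\kappa\ \text{ on }\partial\mathbb D .$$
The implicit function theorem in $C^{20,1/2}(\overline{\mathbb D})\times\mathbb R$ gives a unique small solution, smooth in $(p,\varrho)$. For $\varrho=0$ it is $g\equiv w_p$, $\kappa=\delta(p)$.

For $p\in U$, let $r(p)$ be the first zero of $\kappa(p,\cdot)$ in $(0,\varepsilon]$, or $\varepsilon$ if there is none. We call the graph $g_p$ over $E(p,r(p))$ *extremal*, and denote its depth by $S_p$. In the coordinate $\xi$,
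$$\|g_p-w_p\|_{C^{20}}\le Cr(p),\qquad r(p)\ge c\,\delta(p).\tag{2.1}$$
Let $\varrho$ increase from $0$ to $r(p)$. By (1.3) and the strong minimum principle, the depth never acquires an interior zero. So $S_p>0$ inside the ellipse. If $r(p)<\varepsilon$, then $S_p=0$ on its boundary.

Here is the Schwarz-type lemma, to be proved in §3.

**Lemma 2.1.** *Let $f=(z,w):\mathbb D\to U$ be a $J$-disc and $L=\log(1/\delta(f(0)))$. For all $\zeta,\zeta'\in\overline{\mathbb D}_{1/4}$ we have $r(f(\zeta))\ge e^{-CL}$ and*
$$|z_\zeta(\zeta')|\le CL\,e^{CL|\zeta-\zeta'|}\,r(f(\zeta)).\tag{2.2}$$

For $\varrho\le r(p)$, the part of $g_p$ over $E(p,\varrho)$ becomes a $J$-disc after a reparametrization which is $C^1$-close to the identity. So Lemma 1.1 gives
$$\operatorname*{mean}_{\partial E(q,\varrho')}S_p\le C\log\frac{2\varrho}{\varrho'}\,\min_{E(p,3\varrho/4)}S_p\quad\text{if }E(q,\varrho')\subset E(p,3\varrho/4).\tag{2.3}$$
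Put $d(p)=\min_{E(p,r(p)/2)}S_p$. The same lemma gives $c\,\delta(p)^2\le d(p)\le\delta(p)$. With a small constant $\theta\le1/6$, define the box
$$\Pi(p)=\{z\in E(p,r(p)/8),\ |w-g_p(z)|\le\theta d(p)\}.$$

**Lemma 2.2.** *If $q\in\Pi(p)\cap U$, then $r(q)\le3r(p)$ and $d(q)\ge c\,d(p)$.*

**Proof.** Write $r=r(p)$ and $d=d(p)$. If $r(q)\le r/4$, then $S_q=0$ and $S_p\ge d$ on $\partial E(q,r(q))$. Corollary 1.3 a) would give $d\le3\theta d$. So $r(q)>r/4$.

The same corollary over $E(q,r/8)$ shows that the mean of $S_q$ on $\partial E(q,r/8)$ is at least $d/6$. Put $\varrho=\min(r(q),3r)$. By (2.3), $S_q\ge cd$ on $E(q,3\varrho/4)$, with $c$ independent of $\theta$. This proves the lemma if $r(q)\le3r$.

If $r(q)>3r$, then $r<\varepsilon$. On $\partial E(p,r)$ we then have $S_p=0$ and $S_q\ge cd$. Corollary 1.3 a) over $E(p,r)$, at the point $z_q$, gives $cd\le3\theta d$. This is impossible for small $\theta$. ∎

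**Corollary 2.3.** *Let $f=(z,w):\mathbb D\to U$ be a $J$-disc with $f(0)\in\Pi(p)$. Put $\omega=w-g_p(z)$ and $\ell(p)=\log(2/d(p))$. Then*
$$|dz(0)|\le C\ell(p)\,r(p),\qquad|d\omega(0)|\le C\ell(p)\,d(p).$$

**Proof.** Write again $r=r(p)$ and $d=d(p)$. Since $\delta(f(0))\ge d/2$, we have $L\le\ell(p)$. Lemmas 2.1 and 2.2 give $|dz|\le CLr$ on $\mathbb D_{1/L}$. This contains the first estimate.

Let $s\le1/4$ be the largest radius with $z(\mathbb D_s)\subset E(p,r/4)$. Then $s\ge c/L$. We claim that
$$\log\bigl(r/r(f(\zeta))\bigr)\le CLs\quad\text{on }\mathbb D_s .$$
For $s=1/4$ this follows from $r(f)\ge e^{-CL}$. Otherwise $|z_\zeta(\zeta')|\ge cr/s$ for some $|\zeta'|\le s$, and the claim follows from (2.2).

For $\zeta\in\mathbb D_s$, put $q=f(\zeta)$ and $\varrho'=\min(r,r(q))/8$. Compare $g_q$ with $g_p$ over $E(q,\varrho')$. If $|\arg\omega(\zeta)|\le\pi/4$, then Corollary 1.3 b) and (2.3) give
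$$|\omega(\zeta)|\le Cd\log(2r/\varrho')\le T,\qquad T:=C'Lsd .$$
We may assume that $T\ge d$.

By the Schauder estimate for (1.2), the function $z(s\xi/2)-z(0)$ has $C^2(\overline{\mathbb D})$-norm $O(r)$. Hence, by (1.5) and (2.1), Lemma 1.4 applies to $\omega(s\xi/2)/T$. It gives $|d\omega(0)|\le CT/s\le CLd$. ∎

**Proof of Theorem 1.** A Kobayashi chain in $U$ from $p$ to $q$ defines a path, which we parametrize by hyperbolic length. Its velocity vectors have the form $df(0)1$ for $J$-discs $f$ in $U$.

Let $p_0=p$, and let $p_{j+1}$ be the first point after $p_j$ at which the path meets $\partial\Pi(p_j)$. By Corollary 2.3, this passage takes time at least $c/\ell(p_j)$. By Lemma 2.2, $\ell(p_j)\le\ell(p)+Cj$. The harmonic series diverges, so the process stops at some $p_n$, and $\ell(q)\le\ell(p)+C(n+1)$.

The length of the chain is at least $\sum_{j<n}c/(\ell(p)+Cj)$. Since $\ell$ is comparable to $\log(1/\delta)$, we get
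$$k_U(p,q)\ge c\Bigl(\log\log\frac1{\delta(q)}-\log\log\frac1{\delta(p)}\Bigr)-C.\tag{2.4}$$

By the theorem of [DI], the origin has arbitrarily small complete hyperbolic neighborhoods $V$. A Kobayashi ball of $V\cap\Omega$ is relatively compact in $V$, and by (2.4) the function $\delta$ is bounded away from zero on it. So it is relatively compact in $V\cap\Omega$. ∎

## 3. Proof of the Schwarz-type lemma

Along a $J$-disc $f=(z,w)$ in $U$, put
$$\psi=-\log r\circ f,\qquad v=|z_\zeta|e^{\psi}.$$

*Step 1. The function $r$ is continuous. Where $r<\varepsilon$, it is smooth and*
$$\Delta\psi\ge-Ce^{-\psi}\bigl(v^2+|\nabla\psi|^2\bigr).\tag{3.1}$$

Fix $p$ with $r=r(p)<\varepsilon$, and use the coordinate $\xi$ of $E(p,r)$ throughout this step. Replace $w$ by $\operatorname{Re}w-i\operatorname{Re}(B(p)w)$. This changes neither $\delta$ nor the extremal graphs, and it makes $B(p)=i$. By (2.1), the linearization $D$ of (1.4) at $g_p$ then has size $O(r)$.

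Write $S=S_p$. On $\partial\mathbb D$ put $N=-\partial S/\partial|\xi|$, and let $m$ be the mean of $N$. By Hopf's lemma, $N>0$. By (2.1) and interpolation,
$$m\le Cr,\qquad\|N\|_{C^3}^2\le C\|N\|_{L^1}^{3/2}\|N\|_{C^{15}}^{1/2}\le Crm.\tag{3.2}$$
At points of infinite type, $m$ can be smaller than any power of $r$. For this reason every error below has to carry the factor $m$.

Suppose that $\partial\kappa/\partial\varrho=0$ at $(p,r)$. Differentiating the graphs in $\log\varrho$ at fixed $z$, we get a function $u$ with $Du=0$, $u(0)=0$ and $\operatorname{Re}u=-N$ on $\partial\mathbb D$. Lemma 1.2 b) gives $m\le Crm$, which is absurd. So the first zero of $\kappa$ is simple, and $r$ is smooth near $p$. Being lower semicontinuous by definition, $r$ is also continuous where $r=\varepsilon$.

Now let $f(0)=p$. Let $g(\zeta;\xi)$ be the extremal graph of $f(\zeta)$, and let $\xi(\zeta)$ be the coordinate of $z(\zeta)$. Derivatives in $\zeta=\zeta_1+i\zeta_2$ are taken at $\zeta=0$ and denoted by indices $j=1,2$.

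Choose a real linear function $\vartheta$ with $\partial_{\bar\zeta}(-\psi+i\vartheta)=0$ at $0$. The domain of $g(\zeta;\cdot)$ is bounded by the curve
$$Z(\zeta,\tau)=\xi(\zeta)+\iota_p^{-1}\iota_{f(\zeta)}\bigl(e^{\psi(0)-\psi(\zeta)+i\vartheta(\zeta)}\tau\bigr),\qquad|\tau|=1.$$
Put $P(\tau)=z_\zeta/r-2\psi_\zeta\tau$ and $\mathfrak a=v+|\nabla\psi|+|df|$. Equations (1.1) imply $|\Delta f|\le C|df|^2$ and $|\Delta z|\le C|df||dz|$. Therefore
$$Z_1=P+O(|df|),\quad Z_2=iP+O(|df|),\quad\Delta_\zeta Z=-\tau\,\Delta\psi+O(|df|\mathfrak a).\tag{3.3}$$
The errors are real-affine in $\tau$, so these bounds hold in every $C^k$-norm.

**First variation.** Let $u_j=\partial g/\partial\zeta_j$ and $\omega=w-g_p(z)$. Then $Du_j=0$. Differentiating the identities
$$\operatorname{Re}g(\zeta;Z(\zeta,\tau))=0,\qquad g(\zeta;\xi(\zeta))=w(\zeta),\tag{3.4}$$
we find that $\operatorname{Re}u_j=-N\operatorname{Re}(\bar\tau Z_j)$ on $\partial\mathbb D$ and that $u_j(0)=\omega_j$.

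By Lemma 1.2 b), $|\operatorname{Re}\omega_j|\le Cm\mathfrak a+Cr|\omega_j|$. By (1.5), $\omega_2=i\omega_1$. Thus
$$|d\omega|\le Cm\mathfrak a,\qquad|df|\le C(|dz|+|d\omega|)\le Cr\mathfrak a.\tag{3.5}$$
In particular, $\mathfrak a\le2(v+|\nabla\psi|)$.

On $\partial\mathbb D$, the equation $Du_j=0$ expresses the radial derivative of $u_j$ as $-i\partial_\theta u_j$, plus terms in $\partial_\theta u_j$ and $u_j$ whose coefficients are $O(r)$ in $C^{10}$. So Lemma 1.2 b), with $k=1$, gives
$$|du_j|_{-2}\le Cm\mathfrak a,\qquad|du_j-du_j^0|_{-2}+|(du_j-du_j^0)(0)|\le Crm\mathfrak a.\tag{3.6}$$
Introduce the holomorphic function $H=P\cdot(u_1^0+iu_2^0)'$. It satisfies $|H|_{-2}\le Cm\mathfrak a^2$.

**Second variation.** Let $\hat u=\Delta_\zeta g$. By (1.4), $D\hat u$ is quadratic in the $u_j$ and $du_j$. Lemma 1.2 a) and (3.2) give
$$\|D\hat u\|_{C^1}\le C\|N\|_{C^3}^2\mathfrak a^2\le Crm\mathfrak a^2.\tag{3.7}$$
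Differentiating (1.5) at $0$, where $\omega=0$, we get $|\Delta\omega|\le C|df||d\omega|$. The second identity in (3.4), together with (3.5) and (3.6), now gives
$$\hat u(0)=\Delta\omega-2\sum du_j(0)\xi_j=-2H(0)+O(rm\mathfrak a^2).\tag{3.8}$$
The first identity in (3.4) gives, on $\partial\mathbb D$,
$$\operatorname{Re}\hat u=-2\sum\operatorname{Re}(du_j\,Z_j)+\sum d^2S(Z_j,Z_j)-N\operatorname{Re}(\bar\tau\Delta_\zeta Z).$$

Write $Z_j=(x_j+iy_j)\tau$. Since $S=0$ on the circle,
$$\sum d^2S(Z_j,Z_j)=\Delta S\sum x_j^2+N\sum(x_j^2-y_j^2)-2N_\theta\sum x_jy_j.$$
By (3.3) and (3.5), $\sum(x_j+iy_j)^2=O(r\mathfrak a^2)$ in every $C^k$-norm.

The conformal structure of the graph differs from that of $\xi$ by $O(r)$ in $C^{20}$, and the graph has derivative $O(r)$ in $\xi$. So on the circle (1.3) reads
$$\Delta S=-\Lambda_0+r\,b\,N_\theta+O(rN),$$
with $\Lambda_0\ge0$ and $b$ bounded in $C^{10}$. Put $\Lambda=\Lambda_0\sum x_j^2\ge0$. Integrating the terms with $N_\theta$ by parts and using (3.6), we arrive at
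$$\operatorname{Re}\hat u=N\Delta\psi-\Lambda-2\operatorname{Re}H+\mathcal R,\qquad|\mathcal R|_{-2}\le Crm\mathfrak a^2.\tag{3.9}$$

Subtract from $\hat u$ the solution of $D\tilde u=D\hat u$ with $\operatorname{Re}\tilde u|_{\partial\mathbb D}=0$ and $\operatorname{Im}\tilde u(0)=0$. By (3.7), this solution is $O(rm\mathfrak a^2)$. Apply Lemma 1.2 b), with $k=2$, to compare the real part of (3.8) with the mean of (3.9). The terms with $H$ cancel by the mean value property. Denoting the mean of $\Lambda$ by $\bar\Lambda$, we obtain
$$|m\Delta\psi-\bar\Lambda|\le Cr\bigl(m|\Delta\psi|+\bar\Lambda+m\mathfrak a^2\bigr).$$
If $\Delta\psi<0$, the left side equals $m|\Delta\psi|+\bar\Lambda$. Hence $|\Delta\psi|\le Cr\mathfrak a^2$ in this case, which proves (3.1).

*Step 2. Let $f$ be defined near $\overline{\mathbb D}$, with $|df|\le1$ and $v\le K\psi$ on $\overline{\mathbb D}$. Let $h$ be the Poisson integral of $\psi|_{\partial\mathbb D}$. If $\varepsilon\le\varepsilon(K)$, then*
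$$\psi\le h+2,\qquad|z_\zeta|\le CKhe^{-h},\tag{3.10}$$
*with $C$ independent of $K$.*

Put $\tilde\psi=\psi+2Ce^{-\psi}$, with the constant of (3.1). For small $\varepsilon$ this is an increasing function of $\psi$, and $\psi\le\tilde\psi\le\psi+1$. Where $r<\varepsilon$ we have
$$\Delta\tilde\psi\ge-CK^2\psi^2e^{-\psi}\ge-1 .$$
At all other points $\tilde\psi$ attains its minimum. So $\tilde\psi+|\zeta|^2$ is subharmonic, which gives the first inequality.

Differentiating (1.2), we get $|\partial_{\bar\zeta}z_\zeta|\le C|z_\zeta|$. By the similarity principle, $z_\zeta=e^\chi F$ with $F$ holomorphic and $|\chi|\le C$. On the circle, $\log|z_\zeta|\le\log K+\log\psi-\psi$. The maximum principle and the concavity of the logarithm give the second inequality.

*Step 3. There is a constant $K$ such that, for small $\varepsilon$, every $J$-disc $\mathbb D\to U$ satisfies $(3/4-|\zeta|)\,v<2K\psi$ on $\mathbb D_{3/4}$.*

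Suppose not, and take a point where $(3/4-|\zeta|)\,v/\psi$ is maximal. Rescaling a subdisc around it, we obtain a disc as in Step 2 with $v(0)=K\psi(0)$ and $v\le2K\psi$. Put $p=f(0)$, $r=r(p)$ and $\psi_0=\psi(0)$.

By (3.10) and Harnack's inequality, $h\ge\psi_0-4$ on $\mathbb D_{1/\psi_0}$. Hence $|z_\zeta|\le CK\psi_0r$ there. The map
$$\zeta\mapsto\frac{z(\zeta/\psi_0)-z_p}{Kr}$$
thus has bounded derivative on $\mathbb D$, and its $\zeta$-derivative at $0$ has modulus $1$. By (1.2), its higher derivatives are bounded on $\mathbb D_{1/2}$. So it has an inverse, bounded in $C^{12}$, on a disc of radius $c$ independent of $K$.

Fix $K=3/c$. Then $f$ contains a graph through $p$ over $E(p,2r)$, lying in $U$. In particular $r<\varepsilon$, so $S_p=0$ on $\partial E(p,r)$. Compare the two graphs over $E(p,r)$ by Corollary 1.3 a). We have $x=0$, $M_1=0$ and $M_2>0$, a contradiction.

*Step 4. End of the proof.*

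By Lemma 1.1 and (2.1), $\psi\le CL$ on $\overline{\mathbb D}_{1/2}$. By Step 3, we may apply Step 2 to this disc after rescaling. Its Poisson integral satisfies $0<h\le CL$, so $|\nabla h|\le CL$ on $\overline{\mathbb D}_{1/4}$. Therefore
$$|z_\zeta(\zeta')|\le CLe^{-h(\zeta')}\le CLe^{CL|\zeta-\zeta'|}e^{-\psi(\zeta)}.\qquad∎$$

## 4. An incomplete domain of finite type

We first construct a Pfaffian system which has no integral curve through the origin, although a short chain of integral discs leads there. Given holomorphic $1$-forms $\alpha_j$ and a non-constant holomorphic germ $u:(\mathbb C,0)\to(\mathbb C^n,0)$, put
$$e(u)=1+\min_j\operatorname{ord}u^*\alpha_j .$$

**Lemma 4.1.** *For some $n$ there are holomorphic $1$-forms $\alpha_1,\dots,\alpha_l$ near $0\in\mathbb C^n$, and holomorphic discs $\gamma_k:\mathbb D_{k^2}\to\mathbb C^n$ ($k\ge k_0$) tending uniformly to $0$, such that:*

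a) *$e(u)\le C\operatorname{ord}u$ for every $u$;*

b) *$\gamma_k^*\alpha_j=0$ and $\gamma_k(1)=\gamma_{k+1}(0)$;*

c) *if $F_k$ is the first coordinate of $\gamma_k$ and $y_k=F_k(0)$, then $y_{k+1}/y_k\to1/2$, $|F_k|<k^A|y_k|$ for some $A\ge2$, and $F_k/y_k$ converges locally uniformly to a polynomial $P$ with $P'(0)\ne0$.*

**Proof.** Let $(\mathcal C,o)$ be a cusp of a Hilbert modular surface. We use the following facts from [Hi], §2. The cusp is a normal surface singularity. The foliation $\tau_1=\text{const}$ of the product of half-planes descends to $\mathcal C\setminus o$. There is a resolution whose exceptional curve $\mathcal E$ is covered by charts in which $\mathcal E=\{st=0\}$ and the foliation is defined by
$$\varpi=a_1\frac{ds}s+a_2\frac{dt}t,\qquad a_1,a_2>0 .$$

*The discs.* At a smooth point of $\mathcal E$, choose new coordinates $(t,s)$ in which $\mathcal E=\{t=0\}$ and the leaves are $t=\text{const}$. Take a non-zero $F\in\mathcal O:=\mathcal O_{\mathcal C,o}$ vanishing on the image of $\{s=0\}$. Its lowest homogeneous part is $t^aP(s/t)$, with $P$ a non-constant polynomial. Multiplying $F$ by a constant and replacing $s$ by a linear combination of $s$ and $t$, we arrange that
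$$P(0)=1,\qquad P(1)=\tfrac12,\qquad P'(0)\ne0 .$$

In these final coordinates, let $Z\subset\mathcal C$ be the image of $\{s=0\}\cup\{s=t\}$, and let $I\subset\mathcal O$ be its ideal. Together with generators of $I$, the function $F$ defines a finite map. Add to its components finitely many generators of $I$ as a module over the local ring of the target. We get a finite map $\pi=(F,h_2,\dots,h_n)$, with $h_i\in I$, such that
$$\pi^*\mathcal O_{\mathbb C^n,0}=\mathbb C\{F\}+I .$$

Choose $t_k\ne0$, decreasing geometrically to $0$, with $F(t_{k+1},0)=F(t_k,t_k)$. Put $\gamma_k(\zeta)=\pi(t_k,t_k\zeta)$. Then c) holds. Also $\gamma_k(1)=\gamma_{k+1}(0)$, because $\pi=(F,0,\dots,0)$ on $Z$.

*The forms.* By Grauert's direct image theorem, there is a holomorphic vector field $V$ near $\mathcal E$ which is tangent to the foliation and not identically zero on either branch of $Z$. By normality it acts on $\mathcal O$. Let $\alpha_1,\dots,\alpha_l$ generate the module $\mathcal A$ of germs of $1$-forms $\alpha$ with $(\pi^*\alpha)(V)=0$. Then b) holds.

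We exhibit some elements of $\pi^*\mathcal A$. Let $\beta_i$ generate the kernel of the contraction $\Omega^1_{\mathcal C}\to\mathcal O_{\mathcal C}$ with $V$. By coherence, $\beta_i=\lambda_i\varpi$ in each chart, where the holomorphic functions $\lambda_i$ have no common zero outside $\mathcal E$. For $h\in I$, the identity
$$h^2b_1\,db_2=hb_1\,d(hb_2)-hb_1b_2\,dh$$
shows that $h^2\beta_i\in\pi^*\mathcal A$.

The field $V$ is transversal to $Z\setminus o$. So the ideal $I+V(I)$ vanishes only at $o$, and there are $N$ and $h_0\in I$ with $Vh_0\in F^{N-1}+I$. Put $G=F^N-N(VF)h_0$. Then $VG\in I$, and
$$\beta_0=(Vh_0)\,dG-(VG)\,dh_0\in\pi^*\mathcal A .$$
This form equals $F^{N-1}d(F^N)$ plus terms having a factor in $I$ or $dI$.

*Proof of* a). First let $u=\pi\circ\gamma$, where $\gamma$ is a germ of a curve in $\mathcal C$. Put $\nu=\operatorname{ord}u$. The form $\gamma^*\varpi$ has a simple pole, because $a_1,a_2>0$. By the Nullstellensatz and the compactness of $\mathcal E$, some $\lambda_i\circ\gamma$ has order at most $C\nu$.

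If some $h\in I$ has order at most $2N\nu$ on $\gamma$, the form $h^2\beta_i$ gives $e(u)\le(4N+C)\nu$. Otherwise $\operatorname{ord}F\circ\gamma=\nu$, and $\beta_0$ gives $e(u)\le(2N-1)\nu$. In both cases $e(u)\le C_1\nu$, for a fixed $C_1\ge1$.

Now let $u$ be arbitrary. Fix a linear map $\mathrm{pr}:\mathbb C^n\to\mathbb C^2$ such that $\mathrm{pr}\circ\pi$ is a branched covering, of degree $b$. For a linear form $\lambda$, consider the product of $\lambda(z-\pi(y))$ over the $b$ points $y$ above $\mathrm{pr}(z)$. It is holomorphic in $z$ and vanishes on $\pi(\mathcal C)$, so its differential lies in $\mathcal A$.

Replacing the parameter of $u$ by a power does not change $e(u)/\operatorname{ord}u$. After such a change, the points above $\mathrm{pr}\circ u$ form holomorphic germs $\gamma^1,\dots,\gamma^b$. Taking $\lambda$ generic, we get
$$e(u)\le\sum_i\operatorname{ord}(u-\pi\gamma^i).$$
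If $e(u)>bC_1\operatorname{ord}u$, then one summand exceeds $C_1\operatorname{ord}u$. For this $i$ we have $\operatorname{ord}\pi\gamma^i=\operatorname{ord}u$, and then $e(u)=e(\pi\gamma^i)\le C_1\operatorname{ord}u$. This is a contradiction. ∎

Next we construct a potential which lets a chain approach the boundary at small cost. Put $M_k=(k!)^{-1/4}$ and $\delta_k=k^{1/2}M_k$, so that $\delta_{k+1}=(k+1)^{1/4}M_k$. In $\mathbb C^2$ consider the sets
$$\Sigma_k=\{x=0,\ |y|<k^A|y_k|\},\qquad T_k=\{|x|,\,|y-y_k|<2|y_k|/k\}.$$

**Lemma 4.2.** *There is a smooth plurisubharmonic function $\varphi$ on $\mathbb C^2$, with $\varphi(0)=0$, such that for large $k$:*

a) *$\varphi\le M_k$ on $\Sigma_k$;*

b) *the points $(0,y_k,-\delta_k)$ and $(0,y_k,-\delta_{k+1})$ are joined by a chain of holomorphic discs of length $O(k^{-5/4})$ lying in*
$$\{(x,y,W):\ (x,y)\in T_k,\ \operatorname{Re}W+\varphi\le-M_k\}.$$

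**Proof.** Fix a polynomial $q$ such that $q(1)=1$, $q(2^i)=0$ for $1\le i\le12$, and $|q|\le1/2$ on $\overline{\mathbb D}_{3/4}$. Put
$$X_k=\frac{k^3x}{y_k}\,q\Bigl(\frac y{y_k}\Bigr)^{[\sqrt k]},\qquad Y_k=\frac{k^3(y-y_k)}{y_k},$$
$$\varphi_k^0=\max(\log|1-X_k|,-k)+k^{3/4}\max(\log|1-X_kY_k|,-k).$$
Let $\varphi_k$ be the convolution of $\varphi_k^0$ with a radial mollifier of radius $e^{-3k}$. Put $\varphi=\sum_{k\ge k_0}M_k\varphi_k$, with $k_0$ large.

On a bounded set, $|\varphi_k^0|\le k^3$ for large $k$. Hence $\|\varphi_k\|_{C^i}\le C_ik^3e^{3ki}$, and the series converges in $C^\infty$. Near the origin, the terms with index greater than $k+12$ add up to at most $M_k$.

We have $|y_j|=2^{-j+o(j)}$. So on $\{|x|,|y|\le j^{A+1}|y_j|\}$, the gradients of $X_j$ and $X_jY_j$ are at most $e^j$. For $j\le k+12$, this set contains the $e^{-3j}$-neighborhood of $\Sigma_k\cup T_k$. It follows first that $|\varphi_k-\varphi_k^0|\le1$ on $T_k$.

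On $\Sigma_k$ all $X_j$ vanish. On $T_k$, for $j\ne k$ and $j\le k+12$, we have $|q(y/y_j)|\le1/2$, so $X_j$ and $X_jY_j$ are $O(j^62^{-\sqrt j})$. In both cases $\varphi_j^0$ is pluriharmonic on the $e^{-3j}$-neighborhood, for $j\le k+12$, and mollification does not change it. This gives a) and $\varphi(0)=0$. It also gives
$$\varphi\le\operatorname{Re}H_k+M_k(\varphi_k^0+2)\quad\text{on }T_k,$$
where $H_k$ is holomorphic and vanishes for $x=0$.

Put $W'=W+H_k$. For $d=\delta_k$ or $d=\delta_{k+1}$, the following discs lie in the required set when $k$ is large:

1. $Y_k=0$, $|X_k|<k^2$, $W'=-d$. Here $\varphi_k^0\le\log(1+k^2)$.
2. $X_k=1$, $|Y_k|<k^2$, $W'=-d$. Here $\varphi_k^0\le0$.
3. $X_k=Y_k=1$, $|W'+\delta_k|<k^{7/4}M_k$. Here $\varphi_k^0=-k-k^{7/4}$.

Follow the first two discs, with $d=\delta_k$, up to $X_k=Y_k=1$. Move in the third disc to $W'=-\delta_{k+1}$. Then return along the first two discs, with $d=\delta_{k+1}$. The total length is $O(k^{-2})+O(k^{1/2-7/4})$. ∎

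**Proof of Theorem 2.** On a small ball in $\mathbb C^n\times\mathbb C^n$, with coordinates $z=(z',z'')$, take the forms of Lemma 4.1 on both factors. Call them $\alpha_1,\dots,\alpha_{2l}$. They still satisfy a). Regard $\varphi$ as a function of $z$ by setting $x=z_1''-z_1'$ and $y=z_1'$.

Let $X$ be the product of this ball with $\mathbb C^{2l}_v\times\mathbb C_w$. Define $J$ by declaring $dz_i$, $dw$ and $dv_j-\bar\alpha_j$ to be of type $(1,0)$. A disc $u=(z,v,w)$ is $J$-holomorphic exactly when $z,w$ are holomorphic and
$$\bar\partial v_j=\overline{z^*\alpha_j}.$$
In particular $v$ is harmonic, so $|z|^2+|v|^2+|w|^2$ is strictly plurisubharmonic. Hence relatively compact domains of $X$ are hyperbolic. Put
$$\rho=|w|^2e^{2\varphi}+|v|^2+\chi(|z|^2)-1,\qquad\Omega=\{\rho<0\}.$$
Here $\chi$ is smooth and convex, $\chi(0)=0$, $\chi'>0$ on $(0,\infty)$, and $\chi(|z|^2)>1$ near the boundary of the ball. Since the $\gamma_k$ tend to $0$, we can take $\chi$ so flat at $0$ that $\chi(|z|^2)<M_k$ on the image of $\gamma_k\times\gamma_k$ for large $k$. The domain $\Omega$ is relatively compact, and $d\rho\ne0$ on its boundary.

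*The type.* Along a $J$-disc,
$$\tfrac14\Delta(\rho\circ u)\ge e^{2\varphi}|w_\zeta+2w\varphi_\zeta|^2+|v_\zeta|^2+|v_{\bar\zeta}|^2+\chi'(|z|^2)|z_\zeta|^2.\tag{4.1}$$
So $\Omega$ is pseudoconvex, and the boundary points with $z\ne0$ have type $2$.

Suppose that $z(0)=0$ and that $\rho\circ u$ vanishes to order $\mu$. By (4.1), $v-v(0)$ has order at least $\mu/2$. Thus either $z\equiv0$, or $e(z)\ge\mu/2$ and $\operatorname{ord}z\ge\mu/(2C)$. By (4.1) again, $w-w(0)$ has order at least $\min(\mu/2,\operatorname{ord}z)$. So the type is at most $2\max(C,1)$.

*Incompleteness.* All $\alpha_j$ vanish on the surface $\gamma_k\times\gamma_k$. By Lemma 4.1 c), the map $(x,y)$ sends a neighborhood of the point $z_k=(\gamma_k(0),\gamma_k(0))$ in this surface biholomorphically onto $T_k$. Lift the chain of Lemma 4.2 b) to the surface, and set $v=0$, $w=e^W$. We obtain $J$-discs on which $\rho<e^{-2M_k}+M_k-1<0$. They join $(z_k,0,e^{-\delta_k})$ to $(z_k,0,e^{-\delta_{k+1}})$.

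By Lemma 4.2 a), the $J$-disc $(\gamma_k,\gamma_k,0,e^{-\delta_{k+1}})$ also lies in $\Omega$. It leads on to $(z_{k+1},0,e^{-\delta_{k+1}})$, with length $O(k^{-2})$. So $(z_k,0,e^{-\delta_k})$ is a Cauchy sequence for $k_\Omega$. It converges to the boundary point $(0,0,1)$. ∎

**Remark.** The same chains, completed by the discs $\Sigma_k$, show that the smooth pseudoconvex domain $\{|w|^2e^{2\varphi}+\chi(|x|^2+|y|^2)<1\}$ in $\mathbb C^3$ is incomplete when $\chi$ is flat enough. So Theorem 1 already fails in complex dimension three. The existence of a smooth integrable example is due to [Ed-1].

## 5. Corollaries

**Proof of Corollary 1.** By Brody's reparametrization lemma ([DI], §1), $|df(0)|$ is uniformly bounded for $J$-discs $f:\mathbb D\to\Omega$. In particular $\Omega$ is hyperbolic.

Cover $\partial\Omega$ by finitely many charts as in §1. There is $c_0>0$ with the following property. If a path of Kobayashi length at most $c_0$ starts close to $\partial\Omega$, then there is one of the sets $U$ into which every $J$-disc of $\Omega$ centered on the path maps $\mathbb D_{c_0}$. By the proof of (2.4), the function $\log\log(1/\operatorname{dist}(\cdot,\partial\Omega))$ increases by a bounded amount along such a path. Cutting an arbitrary chain into pieces of length $c_0$ gives the estimate. Thus Kobayashi balls are relatively compact, and $\Omega$ is complete. ∎

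**Proof of Corollary 2.** In the manifold $(X,J)$ of §4, take the hypersurface $|w|^2+|v|^2=1$. The argument based on (4.1), with $\varphi=\chi=0$, shows that it is pseudoconvex and of finite type at $(0,0,1)$. It contains the non-constant $J$-discs $(\gamma_k,\gamma_k,0,1)$, which converge to this point. ∎
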